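# Can a test-negative study measure protection against infection? Identification from multiplex co-detections without equi-confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Test-negative studies enroll only people who seek care. Their usual estimate of vaccine effectiveness (VE) therefore concerns medically attended illness, and under unmeasured confounding it requires that the focal pathogen and the controls be equally confounded. We show that co-detections on a multiplex panel can remove both limitations. We let the rate at which each pathogen prompts a test depend arbitrarily on vaccination and unmeasured factors, and assume that these rates add. Suppose that infection risks depend on $r$ unknown functions of the confounders, that vaccination multiplies each risk by a constant, and that pathogens interact only nonspecifically. Then triple co-detections among $5r+1$ pathogens generically identify VE against infection, including asymptomatic infection. No control has to share the confounding or the testing pathway of the focal pathogen, no negative control exposure is used, and only one control has to be unaffected by the vaccine. For $r=1$ we characterize what pairs of detections identify, and give a closed-form estimator that uses five pathogens. When the type of visit is recorded, a version of the result allows arbitrary interference between pathogens. We also give confidence sets with finite-sample coverage and root-$n$ width. Identification depends on the controls differing in how readily they lead to a test, and fails when they are all alike.

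## 1 Introduction

The test-negative design (TND) is a standard tool for monitoring vaccines after licensure. Patients who present with a given syndrome are tested for a focal pathogen, and vaccination is compared between those who test positive and those who test negative [1,2]. The comparison is causal if there is no unmeasured confounding [3], or if unmeasured factors act equally on focal and non-focal illness, a condition called equi-confounding [4].

Boyer, Li, Shi, Lipsitch and Tchetgen Tchetgen [5] recently asked how controls should be chosen now that multiplex panels reveal what test-negative patients are infected with. They distinguish controls that share the exposure determinants of the focal pathogen from controls that share its testing determinants. They recommend excluding pathogens that are affected by the vaccine, have a correlated intervention of their own, or reach testing by another pathway. They also note that equi-confounding may be implausible, and leave open how multiplex data could diagnose or replace it.

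Two problems remain however well controls are chosen. The first is that no available control may be confounded in the same way as the focal pathogen. The second is that a vaccine which only reduces symptoms looks the same as a vaccine which prevents infection. Protection against infection matters for transmission, and existing ways to measure it sample people regardless of symptoms [6–8].

This article addresses both problems with data that a multiplex TND already collects. A patient who attends because of rhinovirus and is found to carry influenza has been screened for influenza incidentally. We are not told which pathogen caused the visit. We show that the table of co-detections nevertheless determines the effect of vaccination on infection.

We review existing results (Section 2), introduce a model for co-detections (Section 3), state the identification and inference results (Section 4), work through an example (Section 5), and discuss control selection and limitations (Section 6). All proofs are in the appendices.

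## 2 A review of identification in the TND

### 2.1 Setup and notation

Consider a person in the source population on a given day. Let $V\in\{0,1\}$ be vaccination status and $U$ a collection of unmeasured factors, of any dimension. Everything is conditional on measured covariates, including calendar time, which we omit from the notation.

There are $J=K+1$ pathogens under study: the focal pathogen $0$ and controls $1,\dots,K$. Let $D_k=1$ if pathogen $k$ is detectably present, whether or not it causes symptoms and whether or not the person is tested. Write $D=(D_0,\dots,D_K)$, and $D_S=\prod_{k\in S}D_k$ for a set $S$ of pathogens. Let $T=1$ if the person is tested and enrolled.

We observe independent draws of $(V,D)$ given $T=1$. We call the groups $V=0$ and $V=1$ arms, and assume that both occur among the tested.

### 2.2 Target causal estimand

Let $D^v$ be the infection status under vaccination status $v$. Our target is

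$$RR=\frac{\Pr(D_0^{1}=1)}{\Pr(D_0^{0}=1)},\qquad VE=1-RR .$$

This is the effect on the prevalence of detectable infection, which Lipsitch and Kahn [6] proposed measuring by swabbing trial participants irrespective of symptoms. The conventional TND target is instead the effect on $D_0T$.

### 2.3 Identification under equi-confounding or with proxies

Under equi-confounding, and if vaccination does not affect test-negative illness, the TND odds ratio is the risk ratio for medically attended illness among the vaccinated [4]. The same holds for each valid control pathogen separately [5].

Li, Shi, Miao and Tchetgen Tchetgen [9,10] allow more general confounding by using a negative control exposure together with a negative control outcome. They require that, given $U$, vaccination does not modify the effect of infection on selection. A vaccine that makes focal infections milder generally violates this condition.

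### 2.4 Related ideas

Zhou, Tang, Kong and Wang [11] identify causal effects from several conditionally independent outcomes, using a random sample of the population. In a TND the outcomes themselves drive selection, which is known to distort associations between viruses [12].

The idea of recovering exposure from involvement in other people's events comes from road safety. Koornstra [13] modeled two-vehicle collisions by a product of exposures times a sum of accident pronenesses; see also [14]. Our table (2) has that form, and we claim neither the form nor its symmetry as new.

Our uniqueness argument adapts the recovery of missing diagonal entries in factor analysis [15]. Products of mean-zero contrasts, which we use to cancel selection, have been used to handle invalid instruments and proxies [16,17].

## 3 A causal model for co-detections

### 3.1 Assumptions

Write $p_k=\Pr(D_k=1\mid U,V)$.

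**(A1) Consistency and latent exchangeability.** $D=D^V$, and $D^v$ is independent of $V$ given $U$.

**(A2) Exposure dimension $r$.** There are unknown constants $\beta_k$, unknown vectors $\ell_k\in\mathbb R^r$ and an unknown bounded function $Z=Z(U)\in\mathbb R^r$ such that
$$\Pr(D_k^v=1\mid U)=e^{\beta_kv}\,\ell_k^\top Z .$$

**(A3) One vaccine-irrelevant control.** $\beta_1=0$.

**(A4) Nonspecific interaction.** For $n=2,3$ there is a bounded function $\phi_n(U,V)$ such that, for all $S$ of size $n$,
$$\Pr(D_S=1\mid U,V)=\phi_n(U,V)\prod_{k\in S}p_k .$$

**(A5) Additive testing.** For $n=2,3$ there are positive bounded functions $t_{nk}$ such that, for all $S$ of size $n$,
$$\Pr(T=1\mid D_S=1,U,V)=\sum_{k\in S}t_{nk}(U,V).$$

By (A2), $RR=e^{\beta_0}$. The joint distribution of $(U,V)$ is unrestricted, so confounding can be arbitrarily strong. Equi-confounding of infection corresponds to $r=1$. For $r\ge2$, each pathogen can respond to its own mixture of, say, household, workplace and school exposure.

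### 3.2 Intuition for additive testing

Suppose that infections are independent given $(U,V)$ and that each produces visits at its own rate:

$$\Pr(T=1\mid D,U,V)=\sigma_\varnothing(U,V)+\sum_k\sigma_k(U,V)D_k .$$

Here $\sigma_k\ge0$, and $\sigma_\varnothing\ge0$ collects all other reasons for testing. Independent causes add exactly as rates, and to first order as daily probabilities.

Let $\bar\sigma=\Pr(T=1\mid U,V)>0$. Averaging over the pathogens outside $S$ gives

$$\Pr(T=1\mid D_S=1,U,V)=\bar\sigma+\sum_{k\in S}(1-p_k)\sigma_k .$$

So (A4) and (A5) hold with $\phi_n=1$ and $t_{nk}=\bar\sigma/n+(1-p_k)\sigma_k$. No rare-disease approximation is involved.

The functions $\sigma_k$ are arbitrary. The vaccine may reduce the symptoms of any pathogen, home testing may divert some pathogens from the clinic, and care-seeking may differ between people in a different way for each pathogen.

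### 3.3 Some structure on testing is necessary

**Proposition 1.** *Take any model satisfying (A1)–(A4) and any $\theta>0$. There is a model satisfying (A1)–(A4), with the same $r$ and the same distribution of $(V,D)$ among the tested, in which $RR=\theta$. If the first model satisfies (A5) with $t_{n1}=\dots=t_{nK}$ for each $n$, then so does the second.*

Thus (A5) cannot simply be dropped. It is also of no help unless the controls differ in how readily they lead to a test.

## 4 Implications of co-detections for identification

### 4.1 Triple co-detections remove the need for equi-confounding

Fix an arm $v$ and define

$$\lambda_k=e^{\beta_kv}\ell_k,\qquad H_k=\frac{E[\phi_3\,t_{3k}\,p_k\,ZZ^\top\mid V=v]}{\Pr(T=1\mid V=v)} .$$

By (A1), (A2), (A4) and (A5), the observed probability $M(ijk)=\Pr(D_iD_jD_k=1\mid T=1,V=v)$ satisfies

$$M(ijk)=\lambda_j^\top H_i\lambda_k+\lambda_i^\top H_j\lambda_k+\lambda_i^\top H_k\lambda_j\qquad(i,j,k\text{ distinct}).\tag{1}$$

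Call $y\in\mathbb R^J$ a *contrast* if $\sum_ky_k\lambda_k=0$, and put $H(y)=\sum_ky_kH_k$. A contrast is a combination of pathogens whose infection risks cancel. The matrix $H(y)$ measures how far their contributions to testing fail to cancel.

We call an arm *regular* if the following hold.

**(R1)** Any $r$ of the vectors $\lambda_k$ are linearly independent.

**(R2)** There is a set $C$ of at most $J-3r-1$ pathogens such that, for each nonzero $x\in\mathbb R^r$, some contrast $y$ supported in $C$ has $x^\top H(y)x\ne0$.

**(R3)** $H(y)$ is nonsingular for every nonzero contrast supported on $r+1$ pathogens.

A model is regular if both arms are. Under (R1), each set $A$ of $r+1$ pathogens supports one nonzero contrast $y_A$ up to scale, and its entries on $A$ are all nonzero. For $r=1$ and $J\ge6$, regularity says that the loadings $\lambda_k$ are nonzero and the testing weights $H_k/\lambda_k$ are distinct.

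**Theorem 1.** *Suppose that a regular model satisfies (A1)–(A5) with dimension $r$.*

*(a) Every model satisfying (A1)–(A5) with dimension at most $r$, regular or not, that gives the same triple probabilities in both arms has dimension $r$, the same contrasts and the same $\beta_0,\dots,\beta_K$.*

*(b) Among regular models of unknown dimension, $r$ and all the $\beta_k$ are identified from the tested alone. If $A$ is a set of $r+1$ pathogens containing $0$ and $1$, and $y^{(v)}$ is its contrast in arm $v$, then*
$$RR=\frac{y^{(0)}_0/y^{(0)}_1}{y^{(1)}_0/y^{(1)}_1}.$$

*(c) If $J\ge5r+1$, regular models exist, and regularity can fail only on the zero set of a nonzero polynomial in the parameters $(\lambda_k,H_k)$.*

The mechanism is as follows. Additive testing can respond to only one contrast at a time. So if $y$ and $y'$ are contrasts with disjoint supports and $k$ lies in neither support, (1) gives

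$$E\big[(y^\top D)(y'^\top D)\,D_k\mid T=1,V=v\big]=0$$

for every testing mechanism in (A5). The main work is to show that no other set of contrasts fits the same table.

A panel of 11 pathogens generically accommodates two exposure dimensions, and a panel of 21 accommodates four. The effects of the vaccine on controls $2,\dots,K$ are identified along with $RR$.

### 4.2 Pairs suffice when exposure is one-dimensional

Triple co-detections are uncommon, so it is useful to know what pairs can do. Let $r=1$, and suppose that every pair is seen with positive probability in both arms. In arm $v$,

$$N(jk)=\Pr(D_jD_k=1\mid T=1,V=v)=c_jc_k(b_j+b_k),\qquad j\ne k,\tag{2}$$

where we may take $c_k=e^{\beta_kv}\ell_k>0$, and

$$b_k=\frac{E[\phi_2t_{2k}Z^2\mid V=v]}{\Pr(T=1\mid V=v)}>0 .$$

We call $b_k$ the testing weight of pathogen $k$. Let $\mu$ be the largest number of pathogens that share one testing weight in the arm.

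**Theorem 2.** *Let $J\ge5$. Assume (A1)–(A3) with $r=1$, and (A4)–(A5) for $n=2$ only. Given the entire distribution of $(V,D)$ among the tested, the identified set for $RR$ is exactly $\{\rho_1/\rho_0:\rho_v\in\mathcal R_v\}$, where $\mathcal R_v$ is the set of values of $c_0/c_1$ over all positive solutions of (2) in arm $v$. Moreover:*

*(i) if $\mu\le J-3$, then $\mathcal R_v=\{c_0/c_1,\ c_0b_0/(c_1b_1)\}$;*

*(ii) if $\mu=J-2$ and the tie includes pathogens $0$ and $1$, then $\mathcal R_v=\{c_0/c_1\}$;*

*(iii) in every other case, $\mathcal R_v$ contains an interval.*

*If (i) holds in both arms, and in each arm one pathogen is known to have a larger testing weight than another, then $RR$ is point identified.*

The extra information needed is qualitative, for example that influenza brings people to care more readily than rhinovirus does. The assumptions require controls that are exposure proxies in the sense of [5], but no testing proxies.

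There is a closed form when five pathogens have distinct weights and $b_4>b_3$. In each arm, and for $k=3,4$, put $A=\{0,1\}$ and $A'=\{2,3,4\}\setminus\{k\}$, and define

$$N(kk)=N(k,A)\,N(A',A)^{-1}N(A',k),$$

where the factors are blocks of the observed table. Let $\xi$ be the smaller root of $N(33)\xi^2-2N(34)\xi+N(44)=0$. Then

$$RR=\frac{\rho_1}{\rho_0},\qquad \rho_v=\frac{N(04)-\xi N(03)}{N(14)-\xi N(13)}\ \text{ evaluated in arm }v.\tag{3}$$

This is a test-negative odds ratio with signed weights. The subtraction cancels the visits caused by pathogens $0$ and $1$, and leaves visits in which they were incidental findings.

### 4.3 Visit types allow arbitrary interference

Assumption (A4) excludes interference that is specific to a pair of viruses. It can be removed if each visit has a recorded type $W$, such as care setting or presenting syndrome. In this subsection we keep (A1) and replace (A2)–(A5) by the following.

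**(B1) Constant odds ratios.** As a function of the pattern $d$,
$$\Pr(D^1=d\mid U)\propto\exp\Big(\sum_k\beta_kd_k\Big)\Pr(D^0=d\mid U),\qquad \beta_1=0 .$$

**(B2) Additive testing for each type.** For arbitrary nonnegative functions $\sigma$ of $(U,V)$,
$$\Pr(T=1,W=w\mid D,U,V)=\sigma_{\varnothing w}+\sum_k\sigma_{kw}D_k .$$

Here $e^{\beta_0}$ is the odds ratio for focal infection given $U$ and the other infections. It approximates $RR$ when prevalences are low.

Let $1_{jk}$ be the pattern in which only $j$ and $k$ are present, and let $\pi_{jk}(U)=\Pr(D^0=1_{jk}\mid U)$. Call a set $\mathcal E$ of pairs *balanced* if there are nonzero constants $\Omega_{jk}$, one for each pair in $\mathcal E$, such that

$$\sum_{k:\,jk\in\mathcal E}\Omega_{jk}\,\pi_{jk}(U)=0\quad\text{almost surely, for every }j.$$

Let $P_v$ be the observed matrix with rows $jk\in\mathcal E$, columns $w$, and entries $\Pr(D=1_{jk},W=w\mid T=1,V=v)$.

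**Theorem 3.** *Assume (A1), (B1) and (B2).*

*(a) Suppose that $\mathcal E$ is balanced and contains the pairs $02$ and $12$, and that $P_0$ and $P_1$ have rank at least $|\mathcal E|-1$. Then $P_v$ has a unique left null vector $\omega^{(v)}$ up to scale, and*
$$e^{\beta_0}=\frac{\omega^{(0)}_{02}/\omega^{(0)}_{12}}{\omega^{(1)}_{02}/\omega^{(1)}_{12}}.$$

*(b) Suppose that the law of $D^0$ depends on $U$ through one of $q$ latent classes, each present in both arms, and is arbitrary within each class. Let $J\ge\max(5,2q+2)$. There is a set $\mathcal E$ that depends only on $J$ and $q$, contains $02$ and $12$, has at most $Jq+1$ pairs, and is balanced for almost all values of the class-specific $\pi_{jk}$. With at least $|\mathcal E|-1$ visit types, the rank condition then holds for almost all class-averaged testing rates.*

Balance also holds for continuous confounders. Suppose that

$$\pi_{jk}(U)=\psi_{jk}\,\phi(U)\,(\ell_j^\top Z)(\ell_k^\top Z),$$

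with arbitrary interference constants $\psi_{jk}>0$ and loadings satisfying (R1). Take disjoint sets $A\ni0,1$ and $A'\ni2$ of size $r+1$. Then $A\times A'$ is balanced, with $\Omega_{jk}=y_{A,j}\,y_{A',k}/\psi_{jk}$.

For $r=1$ this needs four pathogens and three visit types. Writing $P_{jk}$ for the rows of $P_v$,

$$e^{\beta_0}=\frac{Q_1}{Q_0},\qquad Q_v=\frac{\det(P_{02},P_{03},P_{13})}{\det(P_{12},P_{03},P_{13})}.\tag{4}$$

### 4.4 Confidence sets and sensitivity analysis

Formulas (3) and (4) are smooth functions of cell probabilities, so their plug-in estimators are asymptotically normal. They become unstable near the cases where identification fails. The following confidence set stays valid there.

Fix $r$ and a compact set containing the true parameters of (1) in the two arms, with $\beta_1=0$. Form Clopper–Pearson intervals for all $2\binom J3$ triple probabilities, with Bonferroni joint level $1-\alpha$. Let $CI$ be the set of values $e^{\beta_0}$ over parameters whose two tables lie within these intervals.

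For its width we use one more condition. Like (R1)–(R3), it can fail only on the zero set of a nonzero polynomial.

**(R4)** There are disjoint sets $A_1,A_2,A_3$ of size $r+1$ such that, with $G_i=H(y_{A_i})$, the matrix $G_2G_1^{-1}G_3+G_3G_1^{-1}G_2$ is nonsingular.

**Proposition 2.** *Under (A1)–(A5), $\Pr(RR\in CI)\ge1-\alpha$ at every sample size. If (R1)–(R4) hold in both arms and each arm has at least $m$ tested patients, the diameter of $CI$ is $O_p(m^{-1/2})$.*

An empty $CI$ rejects the model at level $\alpha$. The same construction applied to (2) gives a diagnostic for equi-confounding of infection that is unaffected by pathogen-specific care-seeking.

Some departures from the model have an exact effect. Suppose that the right side of (A4) or (A5) is multiplied by $\prod_{k\in S}f_{kv}$ for positive constants $f_{kv}$. These are absorbed into the parameters of (1) and (2), and the identified quantity becomes

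$$RR\times\frac{f_{01}/f_{00}}{f_{11}/f_{10}} .$$

Factors that are common to both arms, such as independent and nondifferential assay sensitivities, therefore cancel. Otherwise this one ratio serves as a sensitivity parameter.

## 5 Numerical example

Take five independent infections with the same low prevalence among the unvaccinated, and no other reason for testing. The vaccine halves the prevalence of the focal pathogen and has no other effect. VE is therefore 50% against both infection and medically attended illness.

People who choose vaccination attend more readily for mild infections. The testing rates $\sigma_0,\dots,\sigma_4$ are proportional to $(12,1,2,4,8)$ among the unvaccinated and $(12,4,5,7,9)$ among the vaccinated. All figures below are limits as the prevalence tends to zero.

The conventional estimates of VE using controls $1,\dots,4$ separately are 87.5%, 80%, 71% and 56%. The pooled estimate is 70%. Any pooled odds ratio is an average of the pathogen-specific ones [5], so no choice of controls gives 50%.

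**Table 1.** Pair probabilities, up to a constant in each arm.

| Pair | 01 | 02 | 03 | 04 | 12 | 13 | 14 | 23 | 24 | 34 |
|---|---|---|---|---|---|---|---|---|---|---|
| $V=0$ | 13 | 14 | 16 | 20 | 3 | 5 | 9 | 6 | 10 | 12 |
| $V=1$ | 16 | 17 | 19 | 21 | 18 | 22 | 26 | 24 | 28 | 32 |

From Table 1, the two quadratics are $8\xi^2-24\xi+16$ and $28\xi^2-64\xi+36$. Both have smaller root $\xi=1$. Formula (3) gives

$$\rho_0=\frac{20-16}{9-5}=1,\qquad \rho_1=\frac{21-19}{26-22}=\frac12,$$

which recovers VE of 50%.

## 6 Discussion

The results change what is asked of a test-negative control. Of the three principles in [5], vaccine irrelevance is needed for one control only, and the effects on the others are identified. A pathogen with its own correlated intervention should still be excluded, since it has a confounder that no other pathogen shares. Comparability of testing is no longer needed, and Proposition 1 shows that the controls must differ in this respect. A useful control set therefore mixes mild and severe pathogens whose exposure determinants together span those of the focal pathogen. No rule for attributing a co-detection to one pathogen is required.

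Our assumptions are an alternative to equi-confounding and are not implied by it. Four limitations deserve emphasis.

1. The vaccine effect must be constant across $U$ within strata of the measured covariates. A confounder that acts on the focal pathogen alone, such as prior immunity associated with vaccination, is not removed.
2. Additivity is a substantive assumption. It has testable implications, but a multiplicative departure of the kind described in Section 4.4 cannot be detected.
3. The dimension $r$ is identified among regular models. We do not exclude an irregular model of higher dimension that fits the same tables. We also do not claim that $5r+1$ is the smallest possible panel.
4. The estimators use differences between co-detection counts and will need large surveillance databases. We have not studied their precision by simulation or in data.

Cohorts that swab participants regardless of symptoms and also record their medical visits would allow additivity, and the resulting estimates, to be checked directly.

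## References

1. Jackson ML, Nelson JC. The test-negative design for estimating influenza vaccine effectiveness. *Vaccine* 31 (2013).
2. Sullivan SG, Tchetgen Tchetgen EJ, Cowling BJ. Theoretical basis of the test-negative study design for assessment of influenza vaccine effectiveness. *Am J Epidemiol* 184 (2016).
3. Schnitzer ME. Estimands and estimation of COVID-19 vaccine effectiveness under the test-negative design: connections to causal inference. *Epidemiology* 33 (2022).
4. Boyer CB, Li KQ, Shi X, Tchetgen Tchetgen EJ. Identification and estimation of vaccine effectiveness in the test-negative design under equi-confounding. arXiv:2504.20360.
5. Boyer CB, Li KQ, Shi X, Lipsitch M, Tchetgen Tchetgen EJ. How should we select test-negative controls? A causal perspective in the era of multiplex respiratory testing. arXiv preprint (July 2026).
6. Lipsitch M, Kahn R. Interpreting vaccine efficacy trial results for infection and transmission. *Vaccine* 39 (2021).
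7. Lewnard JA. Uses of pathogen detection data to estimate vaccine direct effects in case-control studies. *J R Soc Interface* 17 (2020).
8. Yu M, et al. Test-negative designs with various reasons for testing: statistical bias and solution. arXiv:2312.03967.
9. Li KQ, Shi X, Miao W, Tchetgen Tchetgen EJ. Double negative control inference in test-negative design studies of vaccine effectiveness. arXiv:2203.12509.
10. Li KQ, Shi X, Miao W, Tchetgen Tchetgen EJ. Doubly robust proximal causal inference under confounded outcome-dependent sampling. arXiv:2208.01237.
11. Zhou Y, Tang D, Kong D, Wang L. The promises of parallel outcomes. arXiv:2012.05849.
12. Nordén R, Lindh M, Nilsson S, Westin J. Viral interference cannot be concluded from datasets containing only symptomatic patients. *Lancet Microbe* 2, e9 (2021).
13. Koornstra MJ. A model for estimation of collective exposure and proneness from accident data. *Accid Anal Prev* 5, 157–173 (1973).
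14. Levitt SD, Porter J. How dangerous are drinking drivers? *J Polit Econ* 109 (2001).
15. Anderson TW, Rubin H. Statistical inference in factor analysis. *Proc Third Berkeley Symp* 5 (1956).
16. Sun B, Liu Z, Tchetgen Tchetgen EJ. Semiparametric efficient G-estimation with invalid instrumental variables. *Biometrika* 110 (2023).
17. Yu M, Shi X, Tchetgen Tchetgen EJ. Fortified proximal causal inference with many invalid proxies. arXiv:2506.13152.
18. Cox DA, Little J, O'Shea D. *Using Algebraic Geometry*, 2nd ed., Chapter 3. Springer (2005).
19. Oxley J. *Matroid Theory*, 2nd ed., Section 4.1. Oxford University Press (2011).

## Appendix A: Non-identification without diversity in testing

**Proof of Proposition 1.** Fix $\gamma\in(0,1]$ and an arm $v^*$. In the new model, keep each focal infection under $v^*$ independently with probability $\gamma$, and leave all other infections unchanged. Primes denote the new model.

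Assumptions (A1)–(A4) still hold, with the same $Z$ and $\phi_n$. The risk ratio is multiplied by $\gamma$ if $v^*=1$ and by $1/\gamma$ if $v^*=0$, so every $\theta>0$ is reached.

For every pattern $d$ we have $\Pr'(D=d\mid U,V)\ge\gamma\Pr(D=d\mid U,V)$. Hence

$$\Pr{}'(T=1\mid D=d,U,V)=\frac{\gamma\Pr(T=1,D=d\mid U,V)}{\Pr'(D=d\mid U,V)}$$

is a probability. It multiplies the joint law of $(U,V,D)$ on $\{T=1\}$ by $\gamma$, so the distribution among the tested is unchanged.

Now suppose that (A5) holds with $t_{nk}=t$ for all controls. In the other arm, every $t_{nk}$ is multiplied by $\gamma$. In arm $v^*$, the new value of $\Pr(T=1\mid D_S=1,U,V)$ is $\gamma nt$ if $0\notin S$, and $t_{n0}+(n-1)t$ if $0\in S$. This is additive, with $t'_{nk}=\gamma t$ for the controls and $t'_{n0}=t_{n0}+(n-1)(1-\gamma)t>0$. ∎

## Appendix B: Identification from triple co-detections

### B.1 A counting lemma

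**Lemma B.1.** *Let $R_1,\dots,R_n$ be pairwise orthogonal for a nondegenerate symmetric bilinear form on $\mathbb R^m$. Call $R_k$ null if $\langle R_k,R_k\rangle=0$. If $\nu$ of the vectors are not null and the null vectors span a space of dimension $\delta$, then $\nu+2\delta\le m$.*

**Proof.** Pairing a linear relation among the vectors with a non-null $R_k$ shows that the coefficient of $R_k$ is zero. So the span of all the vectors has dimension $\nu+\delta$. Its orthogonal complement has dimension $m-\nu-\delta$ and contains every null $R_k$. ∎

### B.2 Uniqueness of the loadings

**Lemma B.2.** *Let $(\lambda_k,H_k)$ satisfy (R1)–(R3). Suppose that vectors $\lambda'_k\in\mathbb R^r$ and symmetric matrices $H'_k$ give the same table (1). Then there is an invertible matrix $L$ with $\lambda_k=L\lambda'_k$ for all $k$.*

**Proof.** *Step 1: the loadings agree on at least $2r+1$ pathogens.*

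Let $\mathcal Y$ be the space of contrasts of $(\lambda_k)$ supported in $C$. For $y\in\mathcal Y$, define

$$H'(y)=\sum_iy_iH'_i,\qquad g_k(y)=\tfrac12H'(y)\lambda'_k+H'_k\sum_iy_i\lambda'_i .$$

Both are linear in $y$. Computing $\sum_iy_iM(ijk)$ from each representation gives, for distinct $j,k\notin C$,

$$\lambda_j^\top H(y)\lambda_k=\lambda_j'^\top g_k(y)+g_j(y)^\top\lambda'_k.\tag{B.1}$$

Let $\Delta_k(y)$ be the left side minus the right side when $j=k$. This is a linear function on $\mathcal Y$. Let $G$ be the set of $k\notin C$ for which it is identically zero. Then (B.1) holds for all $j,k\in G$, including $j=k$, and all $y\in\mathcal Y$.

By (R2), $\mathcal Y\neq\{0\}$, so $|C|\ge r+1$ by (R1). By (R3), $\det H(y)$ is then a nonzero polynomial on $\mathcal Y$. We can therefore choose $y\in\mathcal Y$ with $H(y)$ nonsingular and $\Delta_k(y)\ne0$ for every $k\notin C\cup G$.

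For this $y$, put $R_k=(\lambda_k,\lambda'_k,g_k(y))\in\mathbb R^{3r}$ for $k\notin C$. By (B.1) these vectors are pairwise orthogonal for the nondegenerate form

$$\langle(a,b,c),(\tilde a,\tilde b,\tilde c)\rangle=a^\top H(y)\tilde a-b^\top\tilde c-c^\top\tilde b ,$$

and the null ones are exactly those indexed by $G$. In the notation of Lemma B.1,

$$\nu+|G|=J-|C|\ge3r+1,\qquad \nu+2\delta\le3r,\qquad \delta\ge\min(|G|,r),$$

where the last inequality follows from (R1). If $|G|\le r$, then $\nu+|G|\le\nu+\delta\le3r$, a contradiction. Hence $\delta\ge r$, so $\nu\le r$ and $|G|\ge2r+1$.

Suppose that $\sum_{k\in G}w_k\lambda'_k=0$, and put $x=\sum_{k\in G}w_k\lambda_k$. Multiplying (B.1) by $w_jw_k$ and summing over $j,k\in G$ gives $x^\top H(y)x=0$ for all $y\in\mathcal Y$. By (R2), $x=0$.

So there is a linear map $L$ with $\lambda_k=L\lambda'_k$ for $k\in G$. These $\lambda_k$ span $\mathbb R^r$, so $L$ is invertible. Replacing $\lambda'_k$ by $L\lambda'_k$ and $H'_k$ by $L^{-\top}H'_kL^{-1}$ leaves the table unchanged. We may thus assume that $\lambda'_k=\lambda_k$ on $G$.

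*Step 2: they agree on the rest.*

Choose disjoint sets $F,A\subset G$ of sizes $r+1$ and $r$. The vector $y=y_F$ is a contrast for both representations. Hence, for distinct $j,k\notin F$,

$$\lambda_j^\top H(y)\lambda_k=\lambda_j'^\top H'(y)\lambda'_k.\tag{B.2}$$

Fix $k\notin F\cup A$. Since $J\ge|C|+3r+1\ge3r+2$, there is a set $A'$ of $r$ pathogens outside $F\cup A\cup\{k\}$.

Let $j\in A'$. The vectors $\lambda_i=\lambda'_i$ with $i\in A$ form a basis, so (B.2) applied to the pairs $(i,j)$ gives $H(y)\lambda_j=H'(y)\lambda'_j$. Applying (B.2) to the pair $(k,j)$ then gives

$$(\lambda_k-\lambda'_k)^\top H(y)\lambda_j=0 .$$

By (R1) and (R3), the vectors $H(y)\lambda_j$ with $j\in A'$ form a basis. Therefore $\lambda'_k=\lambda_k$. ∎

### B.3 Proof of Theorem 1

**(a)** Pad the loadings and matrices of the second model with zeros if its dimension is below $r$. By Lemma B.2, its loadings span $\mathbb R^r$ in each arm. So its dimension is $r$, and it has the same contrasts.

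For a set $A$ of size $r+1$, (A2) shows that the contrasts in the two arms satisfy $y^{(1)}_k\propto e^{-\beta_k}y^{(0)}_k$ on $A$. Their entries are nonzero and $\beta_1=0$. Choosing $A$ to contain $1$ and $k$ therefore determines $\beta_k$.

**(b)** Given two regular models with the same tables, apply (a) to the one of larger dimension. The formula is the case $k=0$ above.

**(c)** We express each condition, including (R4), through a polynomial. Cramer's rule makes $y_A$ a polynomial in the loadings. Then (R1) and (R3) say that certain determinants are nonzero. So does (R4), once $G_1^{-1}$ is replaced by its adjugate.

For (R2), fix a set $C$ of size $2r\le J-3r-1$ and a subset $F\subset C$ of size $r$. Consider the $r$ quadratic forms $x^\top H(y_{F\cup\{k\}})x$ with $k\in C\setminus F$. The resultant of $r$ forms in $r$ variables is a polynomial in their coefficients that vanishes exactly when they have a common nonzero complex root [18]. A nonzero resultant therefore implies (R2).

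It remains to give one model in which all these polynomials are nonzero. Take distinct small numbers $s_k>0$, and let $Z$ be uniform on $\{\varepsilon e_1,\dots,\varepsilon e_r\}$ in each arm, with $\varepsilon>0$ small. Set $\beta_k=0$ and

$$\ell_k=(1,s_k^2,\dots,s_k^{2r-2})^\top .$$

Use the construction of Section 3.2 with $\sigma_\varnothing=0$ and $\sigma_k=s_k/(1-p_k)$. Then $t_{3k}=\bar\sigma/3+s_k$. The common term drops out of every contrast, leaving

$$H(y)\propto\operatorname{diag}\Big(\sum_ky_ks_k,\ \sum_ky_ks_k^3,\ \dots,\ \sum_ky_ks_k^{2r-1}\Big).$$

A square matrix of distinct powers of distinct positive numbers is nonsingular, by Descartes' rule of signs. We use this three times.

- With the powers $0,2,\dots,2r-2$, it gives (R1).
- With one odd power added, it shows that each diagonal entry of $H(y_A)$ is nonzero. This gives (R3). It also gives (R4), because diagonal matrices commute.
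- With the powers $0,1,\dots,2r-1$, it shows that $y\mapsto H(y)$ maps the contrasts on $C$ onto all diagonal matrices. The $r$ forms then span the same space as $x_1^2,\dots,x_r^2$, so their resultant is nonzero. ∎

## Appendix C: Identification from pairs

### C.1 The identified set is determined by the pair tables

Every model yields a positive solution of (2) in each arm, and its risk ratio is $\rho_1/\rho_0$ by (A3).

Conversely, take positive solutions $(c'_{kv},b'_{kv})$ in the two arms. Let $U$ be constant, let $V$ be a fair coin, and let the infections be independent, with

$$Z=1,\qquad \ell_k=\varepsilon c'_{k0},\qquad e^{\beta_k}=\frac{c'_{k1}/c'_{11}}{c'_{k0}/c'_{10}} .$$

For small $\varepsilon$, every pattern has positive probability, and the infection probabilities in arm $v$ are proportional to $c'_{kv}$. For a small $\varepsilon'>0$, define testing by

$$\Pr{}'(T=1\mid D=d,V=v)=\varepsilon'\,\frac{\Pr(D=d,V=v\mid T=1)}{\Pr'(D=d,V=v)},$$

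where the numerator is the observed distribution.

This model reproduces the observed distribution. In arm $v$, the probability $\Pr'(T=1\mid D_jD_k=1,V=v)$ is proportional to $N(jk)/(c'_{jv}c'_{kv})=b'_{jv}+b'_{kv}$. So (A5) holds for $n=2$. The other assumptions hold by construction, and the risk ratio is the prescribed one. This proves the first claim of Theorem 2.

### C.2 Solutions in one arm

Let $(c',b')$ be a second positive solution, and put $m_k=c_kb_k$ and $m'_k=c'_kb'_k$. Then

$$c_jm_k+m_jc_k=c'_jm'_k+m'_jc'_k\qquad(j\ne k).$$

So the nonzero vectors $R_k=(c_k,m_k,c'_k,m'_k)$ are pairwise orthogonal for a nondegenerate form on $\mathbb R^4$. Lemma B.1 gives $\nu+2\delta\le4$. Since $J\ge5$, some vector is null, so $\delta\ge1$ and $\nu\le2$. There are two cases.

- If $\nu=0$, the equation also holds for $j=k$. Then $(c^\top x)(m^\top x)=(c'^\top x)(m'^\top x)$ as polynomials in $x$. By unique factorization, either $c'\propto c$ and $b'\propto b$, or $c'\propto m$ and $b'\propto1/b$. Both are solutions.
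- If $\nu\in\{1,2\}$, then $\delta=1$. At least $J-2$ of the $R_k$ are proportional. On those indices, both $b_k$ and $c'_k/c_k$ are constant.

**Case (i).** Only $\nu=0$ is possible, which gives the stated set. The second solution reverses the order of the testing weights, so one known inequality excludes it.

**Case (ii).** If $\nu=0$, the two candidates coincide because $b_0=b_1$. If $\nu>0$, the null indices must be the tied set, because two sets of size $J-2$ intersect when $J\ge5$. That set contains $0$ and $1$, so $c'_0/c'_1=c_0/c_1$.

**Case (iii).** Rescale $(c,b)$ so that the most common weight is $1$. Put $u_k=(1-b_k)/(1+b_k)$ and $h_k=c_k(1+b_k)$. This is a bijection from positive $(c_k,b_k)$ to $u_k\in(-1,1)$ and $h_k>0$, and

$$N(jk)=\tfrac12h_jh_k(1-u_ju_k),\qquad c_k=\tfrac12h_k(1+u_k).$$

If $\mu\ge J-1$, all products $u_ju_k$ with $j\ne k$ vanish. Keeping $h$ fixed, we may take $u=(u_0,0,\dots,0)$ for any $u_0\in(-1,1)$. Then $c_0/c_1$ ranges over an interval.

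If $\mu=J-2$, exactly two entries $u_i,u_j$ are nonzero, and we may take $i\in\{0,1\}$. Replacing them by $\tau u_i$ and $u_j/\tau$, for $\tau$ near $1$, preserves the table. It changes $c_0/c_1$ as a nonconstant continuous function of $\tau$. This completes the proof of Theorem 2. ∎

### C.3 The closed form

The matrix $cm^\top+mc^\top$ has rank two and agrees with $N$ off the diagonal. Its $2\times2$ block on disjoint pairs $A',A$ is nonsingular when the weights are distinct. The stated formula for $N(kk)$ therefore returns its diagonal entry $2c_km_k$.

The quadratic equals $2(c_3\xi-c_4)(m_3\xi-m_4)$. Since $b_4>b_3$, its smaller root is $\xi=c_4/c_3$. For $j=0,1$,

$$N(j4)-\xi N(j3)=c_jc_4(b_4-b_3),$$

which gives (3).

## Appendix D: Identification under arbitrary interference

**Proof of Theorem 3(a).** Put $t_{jw}=\sigma_{jw}+\sigma_{\varnothing w}/2$. Let $\kappa_1(U)$ be the normalizing factor in (B1), and let $\kappa_0=1$. Up to a constant in each arm,

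$$P_v(jk,w)=e^{(\beta_j+\beta_k)v}\,E\big[\kappa_v\,\pi_{jk}\,(t_{jw}+t_{kw})\mid V=v\big].\tag{D.1}$$

Multiply by $\Omega_{jk}e^{-(\beta_j+\beta_k)v}$ and sum over $\mathcal E$. Collecting the terms that contain each $t_{jw}$ gives

$$\sum_jE\Big[\kappa_v\,t_{jw}\sum_{k:\,jk\in\mathcal E}\Omega_{jk}\pi_{jk}\ \Big|\ V=v\Big]=0 .$$

So $\Omega_{jk}e^{-(\beta_j+\beta_k)v}$ is a left null vector of $P_v$. By the rank condition it is the only one up to scale. The ratio of its $02$ and $12$ entries is $e^{-\beta_0v}\Omega_{02}/\Omega_{12}$, which proves the formula.

For $\mathcal E=\{02,12,03,13\}$ and three types, Cramer's rule gives $Q_v=-\omega^{(v)}_{12}/\omega^{(v)}_{02}$. The determinants are nonzero because the unique null vector has no zero entry. This proves (4). ∎

**Proof of Theorem 3(b).** Let $\boldsymbol\pi_{jk}\in\mathbb R^q$ list the class-specific values of $\pi_{jk}$. Let $\Gamma$ be the matrix with $Jq$ rows and one column $(e_j+e_k)\otimes\boldsymbol\pi_{jk}$ for each pair. A set of pairs is balanced exactly when its columns satisfy a linear relation with all coefficients nonzero.

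Treat the entries of the $\boldsymbol\pi_{jk}$ as indeterminates, and call a minimal dependent set of columns a circuit. Since $\binom J2>Jq$, a circuit exists. It has at least two elements because no column is zero.

The relation "equal, or contained in a common circuit" is an equivalence relation on the columns of any matrix [19]. Here it is invariant under relabeling the pathogens, and it relates two distinct pairs.

- If those pairs share a pathogen, symmetry gives $02\sim12$.
- If they are disjoint, all disjoint pairs are related. Since $J\ge5$, we get $02\sim34\sim12$.

So some circuit $\mathcal E$ contains $02$ and $12$. It has at most $Jq+1$ elements and depends only on $J$ and $q$. It remains a circuit at all numerical values outside the zero sets of finitely many nonzero minors. At those values it is balanced, and the submatrix $\Gamma_{\mathcal E}$ has rank $|\mathcal E|-1$.

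By (D.1), $P_v$ is an invertible diagonal matrix times $\Gamma_{\mathcal E}^\top\tau$. Here $\tau$ has rows indexed by a pathogen $j$ and a class $a$, and entries

$$\tau_{(j,a),w}=E[\kappa_v\,t_{jw}\,1\{\text{class}=a\}\mid V=v].$$

These class-averaged testing rates range over a set with nonempty interior. If $\tau$ has at least $|\mathcal E|-1$ columns, then $\Gamma_{\mathcal E}^\top\tau$ has rank $|\mathcal E|-1$ for almost every $\tau$. ∎

## Appendix E: Coverage and width of the confidence set

**Proof of Proposition 2.** Given the arm sizes, each triple count is binomial. With probability at least $1-\alpha$, all the intervals cover their targets, and then $RR\in CI$.

By Hoeffding's inequality, the intervals have length $O(m^{-1/2})$. So every table $M'$ within them satisfies $\|M'-M\|=O_p(m^{-1/2})$. The formula in Theorem 1(b) is a smooth function of the loadings in the two arms, and is invariant under a change of basis in either arm. It therefore suffices to show, in one arm, that

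$$\|\lambda'-\lambda\|\le \text{constant}\times\|M'-M\|\tag{E.1}$$

after a change of basis, whenever $M'$ is close to $M$ and has loadings $\lambda'$ from the compact parameter set.

Fix a set $F$ of $r$ pathogens outside $A_1\cup A_2$. By compactness and Lemma B.2, when $M'$ is close to $M$ we can choose the basis so that $\lambda'_k=\lambda_k$ on $F$. With that choice, $\lambda'\to\lambda$ uniformly as $M'\to M$.

For disjoint sets $A,A'$ of size $r+1$ and $k\notin A\cup A'$, define

$$\Psi_{A,A',k}(\lambda',M')=\sum_{i\in A}\sum_{j\in A'}y_{A,i}(\lambda')\,y_{A',j}(\lambda')\,M'(ijk),$$

with the contrasts given by Cramer's rule. The vector $\Psi$ is polynomial in $\lambda'$ and linear in $M'$. By (1), it vanishes when $M'$ has loadings $\lambda'$.

We claim that the derivative of $\Psi(\cdot,M)$ at $\lambda$ is injective on directions $\dot\lambda$ that vanish on $F$. Put $x_A=\sum_iy_{A,i}\dot\lambda_i$. Differentiating $\sum_iy_{A,i}\lambda_i=0$ gives $\sum_i\dot y_{A,i}\lambda_i=-x_A$. Substituting in (1), the derivative of $\Psi_{A,A',k}$ is

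$$-\lambda_k^\top\{H(y_{A'})x_A+H(y_A)x_{A'}\}.$$

Suppose that all these derivatives vanish. At least $r$ pathogens lie outside $A\cup A'$, so (R1) gives

$$H(y_{A'})x_A+H(y_A)x_{A'}=0\quad\text{for all disjoint }A,A'.\tag{E.2}$$

Apply (E.2) to the three sets in (R4). It gives $x_{A_i}=-G_1^{-1}G_ix_{A_1}$ for $i=2,3$, and then

$$(G_3G_1^{-1}G_2+G_2G_1^{-1}G_3)\,x_{A_1}=0 .$$

So $x_{A_1}=x_{A_2}=0$. By (E.2) and (R3), $x_A=0$ for every $A$ that is disjoint from $A_1$ or from $A_2$. For $k\notin F$, the set $A=F\cup\{k\}$ is of this kind, and $x_A=y_{A,k}\dot\lambda_k$ with $y_{A,k}\ne0$. Hence $\dot\lambda_k=0$, which proves the claim.

For $\lambda'$ near $\lambda$, injectivity gives constants $\kappa,\kappa'$ such that

$$\|\lambda'-\lambda\|\le\kappa\,\|\Psi(\lambda',M)\|=\kappa\,\|\Psi(\lambda',M-M')\|\le\kappa'\,\|M-M'\| .$$

This is (E.1). ∎
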